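\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ve}{\mathbf}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Narrow progressions in the primes]{A short proof of Shao's theorem on narrow progressions in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that a set containing a positive proportion of the primes up to $N$ contains a nontrivial $k$-term arithmetic progression with common difference $O((\log N)^{L_k})$, where $L_k=(k-1)2^{k-2}$. We give a short, self-contained deduction of this result from Szemer\'edi's theorem. We identify a short window of integers with a cyclic group of prime order, and show that an elementary sieve weight is pseudorandom on most such windows. No transference principle for narrow progressions is needed, and the exponent $L_k$ comes from Gaussian elimination.
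\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT08} proved that a subset of the primes of positive relative density contains $k$-term arithmetic progressions ($k$-APs) with nonzero common difference, for every $k$. They bound the primes by a sieve weight, show that this weight is pseudorandom, and transfer Szemer\'edi's theorem to functions lying under a pseudorandom weight. Conlon, Fox and Zhao \cite{CFZ15} gave the last step the following form.

\begin{theorem}[Relative Szemer\'edi theorem]\label{thm:relative}
For each integer $k\geq 2$ and each $\delta>0$ there are $\eta,c\in(0,1)$ with the following property. If $M$ is a large enough prime, $\nu:\Z/M\Z\to[0,\infty)$ is $\eta$-pseudorandom, and $0\leq f\leq\nu$ satisfies $\E f\geq\delta$, then $\Lambda(f,\dots,f)\geq c$.
\end{theorem}

We write $\E$ for an average and put
\[ \Lambda(f_1,\dots,f_k)=\E_{a,d\in\Z/M\Z}\,f_1(a)f_2(a+d)\cdots f_k(a+(k-1)d). \]
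The meaning of $\eta$-pseudorandom is given in Definition \ref{def:pseudo}.

Tao and Ziegler \cite{TZ15} showed that in a dense subset of the primes up to $N$ the common difference can be bounded by a power of $\log N$, and that the exponent cannot be less than $k-1$. Shao \cite[Theorem 1.3]{Shao17} obtained the following bound.

\begin{theorem}[Narrow progressions in the primes]\label{thm:main}
For each integer $k\geq 2$ and each $\delta>0$ there is a constant $C(k,\delta)$ such that, once $N$ is large in terms of $k$ and $\delta$, every set $A$ of at least $\delta N/\log N$ primes up to $N$ contains a $k$-AP whose common difference $d$ satisfies
\[ 1\leq d\leq C(k,\delta)(\log N)^{L_k},\qquad L_k=(k-1)2^{k-2}. \]
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. The original proof develops a version of Theorem \ref{thm:relative} in which $d$ is confined to a short interval of a large cyclic group. This calls for three families of linear forms conditions over convex bodies, a dense model argument at several scales, and a counting lemma with boundary errors. The conditions are then checked for a smoothed Selberg weight, using correlation asymptotics, averages of singular series, lattice point estimates, and a case analysis of the linear relations among the forms. Recently Shao \cite{Shao26} lowered the exponent to $k2^{k-3}+\eps$ for $k\geq3$ by adding a trace estimate to this framework. We do not recover that improvement.

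The proof given here rests on three observations.
\begin{enumerate}
\item \emph{No narrow version of Theorem \ref{thm:relative} is needed.} We take a window of prime length $M$, a large constant times $(\log N)^{L_k}$, and identify it with $\Z/M\Z$. A second moment estimate shows that the sieve weight is pseudorandom on most windows, and any progression inside a window is narrow. The linear forms now live on vector spaces over a finite field, so boundary terms and lattice point counts do not arise.
\item \emph{The exponent needs no case analysis.} Each variable occurs in $L_k$ of the relevant forms. By Gaussian elimination, imposing $\ell$ linear equations lowers the number of distinct forms by at most $\ell L_k$. This one paragraph replaces \cite[Section 6]{Shao17}.
\item \emph{The sieve estimate can be elementary.} We use the Brun--Hooley weight, divided by its own mean. It is a product of independent factors, and we compare its correlations directly with those of independent copies. No main term has to be evaluated, so there are no Fourier integrals and no zeta function.
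\end{enumerate}

We also prove Theorem \ref{thm:relative}, in Section \ref{sec:relative}, with a shortened counting lemma. A reader who accepts that theorem may stop after Section \ref{sec:windows}. The only results we quote are Szemer\'edi's theorem, Mertens' estimate, Bertrand's postulate, the Weierstrass approximation theorem and the minimax theorem.

\begin{remark}[Earlier work]
Tao and Ziegler \cite[Proposition 2]{TZ15} treat Cram\'er's random model of the primes by cutting it into short intervals and applying a sparse Szemer\'edi theorem on most of them. The same picture serves as a heuristic in the introduction of \cite{Shao26}. Our first observation carries it out for the primes themselves. Sorting an average according to which linear forms coincide is from \cite[Section 5]{Shao17}, and the bound \eqref{eq:mean-error} stands in for a singular series average of Gallagher's type \cite{Gal76}. The $W$-trick is from \cite{GT08}, and the sieve weight is Hooley's \cite{Hoo94,FH00}. The sources of Section \ref{sec:relative} are listed there.
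\end{remark}

\section{Outline of proof}\label{sec:outline}

\emph{Conventions.} The integer $k\geq2$ is fixed, and $L=L_k$, $T=k2^k$, $[k]=\{1,\dots,k\}$. All implied constants depend on $k$ alone. The integer $w$ is large in terms of $k$, and $N$ is large in terms of $k$ and $w$. We put $W=\prod_{p\leq w}p$, where $p$ always denotes a prime, and take $0\leq b<W$ coprime to $W$. The symbol $\E_n$ denotes the average over the integers $n$ with $|n|\leq N/W$. Finally, $M>k$ is a prime, $G=\Z/M\Z$, and $\overline{x}\in\{0,\dots,M-1\}$ is the representative of $x\in G$.

\begin{definition}[Pseudorandomness \cite{CFZ15}]\label{def:pseudo}
Let $\Psi$ be the set of linear forms
\[ \sum_{i\neq j}(j-i)x_i^{(\omega_i)}\qquad\big(j\in[k],\ \omega\in\{0,1\}^{[k]\setminus\{j\}}\big) \]
in the $2k$ variables $x_1^{(0)},x_1^{(1)},\dots,x_k^{(0)},x_k^{(1)}\in G$. A function $\nu:G\to[0,\infty)$ is \emph{$\eta$-pseudorandom} if
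\[ \Big|\E_{\ve x\in G^{2k}}\prod_{\xi\in\Phi}\nu(\xi(\ve x))-1\Big|\leq\eta\qquad\text{for every }\Phi\subset\Psi. \]
\end{definition}

These $k2^{k-1}$ forms are distinct and nonzero. A variable $x_i^{(\tau)}$ occurs in those with $j\neq i$ and $\omega_i=\tau$, and there are exactly $(k-1)2^{k-2}=L$ of them. This is all we need to know about $\Psi$ before Section \ref{sec:relative}.

The first ingredient is a majorant for the primes, constructed in Section \ref{sec:majorant}. For $\ve h=(h_1,\dots,h_t)\in\Z^t$ put
\[ \CE(\ve h)=w^{-1/2}+\sum_{\substack{i<i'\\ h_i\neq h_{i'}}}\ \sum_{\substack{q>w\\ q\mid h_i-h_{i'}}}q^{-1/2}. \]

\begin{proposition}[The majorant]\label{prop:majorant}
There is a function $\nu:\Z\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item If $Wn+b$ is a prime greater than $N^{1/2}$, then $\nu(n)\asymp\frac{\varphi(W)}{W}\log N$.
\item If $t\leq T$ and the integers $h_1,\dots,h_t$ take exactly $r$ values, then
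\[ \E_n\prod_{i=1}^t\nu(n+h_i)=\begin{cases}1+O(\CE(\ve h))&\text{if }r=t,\\ O\big((1+\CE(\ve h))(\log N)^{t-r}\big)&\text{if }r<t.\end{cases} \]
\end{enumerate}
\end{proposition}

We view the window starting at $n$ as a copy of $G$, and define $\nu_n:G\to[0,\infty)$ by $\nu_n(x)=\nu(n+\overline{x})$. The second ingredient is proved in Section \ref{sec:windows}.

\begin{proposition}[Linear forms on a window]\label{prop:windows}
Suppose that $M\geq w(\log N)^L$. Let $\xi_1,\dots,\xi_t:G^v\to G$ be distinct linear forms, with $t\leq T$, such that each of the $v$ variables occurs in at most $L$ of them. Then
\[ \E_n\E_{\ve x\in G^v}\prod_{i=1}^t\nu_n(\xi_i(\ve x))=1+O(w^{-1/2}). \]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:main} from Theorem \ref{thm:relative} and Propositions \ref{prop:majorant} and \ref{prop:windows}]
We shall choose $w$ in terms of $k$ and $\delta$ only, and then take $N$ large. By Bertrand's postulate there is a prime $M$ with
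\[ w(\log N)^L\leq M\leq 2w(\log N)^L. \]
At least $\delta N/(2\log N)$ elements of $A$ exceed $N^{1/2}$, and they are coprime to $W$. Choose $b$ so that the set $A'$ of those congruent to $b$ modulo $W$ has size at least $\delta N/(2\varphi(W)\log N)$. Define $f:\Z\to\R$ and $f_n:G\to\R$ by
\[ f(n)=\nu(n)1_{Wn+b\in A'},\qquad f_n(x)=f(n+\overline{x})1_{\overline{x}<M/2}, \]
so that $0\leq f_n\leq\nu_n$. Since $f$ is supported in $[0,N/W]$ and $M\leq N/W$, Proposition \ref{prop:majorant}(1) gives
\begin{equation}\label{eq:density}
\E_n\E f_n\geq\frac12\cdot\frac{W}{3N}\sum_{n\in\Z}f(n)\geq 2c_0\delta
\end{equation}
for some $c_0>0$ depending only on $k$. Let $\eta$ and $c$ be the constants of Theorem \ref{thm:relative} for the density $c_0\delta$.

We look for a window on which $\nu_n$ is pseudorandom and $f_n$ is dense. For $\Phi\subset\Psi$ put
\[ X_\Phi(n)=\E_{\ve x\in G^{2k}}\prod_{\xi\in\Phi}\nu_n(\xi(\ve x)),\qquad Z(n)=\max_{\Phi\subset\Psi}|X_\Phi(n)-1|. \]
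The square $X_\Phi(n)^2$ is an average of the same kind, for two copies of $\Phi$ in disjoint sets of variables. This doubled system has at most $T$ forms, they are distinct, and each variable still occurs in at most $L$ of them. By Proposition \ref{prop:windows}, both $\E_nX_\Phi(n)$ and $\E_nX_\Phi(n)^2$ are $1+O(w^{-1/2})$. Hence
\[ \E_nZ(n)^2\leq\sum_{\Phi\subset\Psi}\E_n(X_\Phi(n)-1)^2\ll w^{-1/2}. \]
If $Z(n)>\eta$, then $\E f_n\leq\E\nu_n\leq1+Z(n)\leq2\eta^{-2}Z(n)^2$. Such $n$ therefore contribute $O(\eta^{-2}w^{-1/2})$ to the left side of \eqref{eq:density}, which is less than $c_0\delta$ if $w$ is large. So there is an $n$ with $Z(n)\leq\eta$ and $\E f_n\geq c_0\delta$.

For this $n$, Theorem \ref{thm:relative} gives $\Lambda(f_n,\dots,f_n)\geq c$. As $f_n\ll\log N$, $\E f_n\leq2$ and $L\geq k-1$, the terms with $d=0$ contribute
\[ M^{-1}\E f_n^k\ll M^{-1}(\log N)^{k-1}\leq w^{-1}, \]
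and this contribution is less than $c$ if $w$ is large. Thus the support of $f_n$ contains a $k$-AP of $G$ with $d\neq0$. Let $a_1,\dots,a_k\in[0,M/2)$ represent its terms. The differences $a_{j+1}-a_j$ are all congruent to $d$ and lie in $(-M/2,M/2)$, so they are equal and nonzero. The numbers $W(n+a_j)+b$ then form a $k$-AP in $A$, whose common difference is nonzero and at most $WM/2\leq wW(\log N)^L$ in absolute value.
\end{proof}

\section{The prime majorant}\label{sec:majorant}

This section contains the proof of Proposition \ref{prop:majorant}. Put $R=N^{1/(16T)}$ and split the primes in $(w,R]$ into the blocks
\[ P_j=\{p>w:\ R^{2^{-j}}<p\leq R^{2^{1-j}}\}\qquad(j\geq1), \]
finitely many of which are nonempty. Let $V_j=\prod_{p\in P_j}(1-1/p)$ and $V=\prod_jV_j$. Mertens' estimate $\sum_{p\leq y}1/p=\log\log y+O(1)$, valid for $y\geq2$, gives
\begin{equation}\label{eq:mertens}
\sum_{p\in P_j}\frac1p\ll1,\qquad V_j\gg1,\qquad V\asymp\frac{W}{\varphi(W)\log N}.
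\end{equation}
Write $\E^*$ for the mean of a periodic function on $\Z$ over a full period. We truncate inclusion--exclusion separately in each block, and define
\begin{equation}\label{eq:lambda}
\lambda_j(n)=\sum_{\substack{Q\subset P_j\\ |Q|\leq2j}}(-1)^{|Q|}\prod_{p\in Q}1_{p\mid Wn+b},\qquad\lambda=\prod_j\lambda_j,\qquad\nu=\frac{\lambda}{\E^*\lambda}.
\end{equation}
For $p>w$, the condition $p\mid Wn+b$ selects one residue class modulo $p$. By the Chinese remainder theorem, the residues of $n$ modulo different primes are independent under $\E^*$. In particular, $\E^*$ factors over the blocks.

\begin{lemma}[Moments]\label{lem:moments}
For $1\leq m\leq T$ we have $\lambda_j\geq0$, $\E^*\lambda_j^m\geq V_j$ and $\E^*\lambda^m\asymp V$.
\end{lemma}

\begin{proof}
Let $s=s(n)$ be the number of primes in $P_j$ dividing $Wn+b$. Then $\lambda_j(n)=\sum_{i\leq2j}(-1)^i\binom si$, which is $1$ if $s=0$ and $\binom{s-1}{2j}$ otherwise. Thus $0\leq\lambda_j\leq2^s$, and $\lambda_j$ vanishes when $1\leq s\leq2j$. It follows that
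\[ 1_{s=0}\leq\lambda_j^m\leq1_{s=0}+4^{-j}2^{(T+1)s}. \]
By \eqref{eq:mertens}, $\E^*2^{(T+1)s}\leq\prod_{p\in P_j}(1+2^{T+1}/p)\ll1\ll V_j$. Hence
\[ V_j\leq\E^*\lambda_j^m\leq(1+O(4^{-j}))V_j, \]
and we multiply over $j$.
\end{proof}

\begin{lemma}[Approximate independence]\label{lem:independence}
Suppose that $t\leq T$ and that $h_1,\dots,h_t$ take $r$ values, with multiplicities $m_1,\dots,m_r$. Then
\[ \E^*\prod_{i=1}^t\lambda(n+h_i)=\big(1+O(\CE(\ve h))\big)\prod_{l=1}^r\E^*\lambda^{m_l}. \]
\end{lemma}

\begin{proof}
Let $\eps_p=1/p$ if $p$ divides a nonzero difference $h_i-h_{i'}$, and let $\eps_p=1/p^2$ otherwise. We first treat a single block. Multiplying out \eqref{eq:lambda}, we have for any integers $n_1,\dots,n_t$
\[ \prod_{i=1}^t\lambda_j(n_i)=\sum_{\ve S}\gamma(\ve S)\prod_{p\in P_j}\prod_{i\in S_p}1_{p\mid Wn_i+b}, \]
where $\ve S=(S_p)_{p\in P_j}$ runs over all families of subsets of $[t]$, and $\gamma(\ve S)\in\{0,\pm1\}$ does not depend on the $n_i$. We average this identity in two ways. First we take $n_i=n+h_i$ with $n$ uniform modulo $\prod_{p\in P_j}p$. Then we instead choose $r$ independent uniform residues, one for each value taken by the $h_i$, and let $n_i$ be the one belonging to $h_i$. The results are
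\begin{align*}
\E^*\prod_{i=1}^t\lambda_j(n+h_i)&=\sum_{\ve S}\gamma(\ve S)\prod_{p\in P_j}\rho_p(S_p),\\
\prod_{l=1}^r\E^*\lambda_j^{m_l}&=\sum_{\ve S}\gamma(\ve S)\prod_{p\in P_j}\rho'_p(S_p).
\end{align*}
Here $\rho'_p(S)=p^{-|\{h_i:\,i\in S\}|}$ and $\rho_p(\emptyset)=1$. For nonempty $S$, $\rho_p(S)$ is $1/p$ if the $h_i$ with $i\in S$ are all congruent modulo $p$, and is $0$ otherwise.

We have $|\rho_p(S)-\rho'_p(S)|\leq\eps_p$ for every $S$, and each of $\sum_S\rho_p(S)$ and $\sum_S\rho'_p(S)$ is at most $1+2^t/p$. Changing $\rho_p$ to $\rho'_p$ one prime at a time, and using \eqref{eq:mertens}, we see that the two averages differ by at most
\[ \sum_{p\in P_j}2^t\eps_p\prod_{p'\in P_j}\Big(1+\frac{2^t}{p'}\Big)\ll\sum_{p\in P_j}\eps_p. \]
The second average is at least $V_j^r\gg1$, so their ratio is $1+O(\sum_{p\in P_j}\eps_p)$.

Multiplying over $j$, we obtain the lemma with a relative error of at most $\exp(C\sum_{p>w}\eps_p)-1$, for some $C=C(k)$. Among the nonzero differences $h_i-h_{i'}$, let $h$ maximize $\sum_{p>w,\,p\mid h}1/p$; if there are none, let $h=1$. Since $w$ is large in terms of $k$,
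\begin{align*}
\exp\Big(C\sum_{p>w}\eps_p\Big)&\leq e^{C/w}\prod_{p>w,\ p\mid h}e^{CT^2/p}\\
&\leq(1+w^{-1/2})\prod_{p>w,\ p\mid h}(1+p^{-1/2})\leq1+2\CE(\ve h).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:majorant}]
If $Wn+b$ is a prime greater than $N^{1/2}$, then $\lambda(n)=1$. So (1) follows from Lemma \ref{lem:moments} and \eqref{eq:mertens}. The same two statements give $\E^*\nu^m\ll V^{1-m}\ll(\log N)^{m-1}$ for $1\leq m\leq T$, and $\E^*\nu=1$ by definition. Lemma \ref{lem:independence} now yields (2) with $\E^*$ in place of $\E_n$.

To pass to $\E_n$, multiply out $\lambda=\prod_j\lambda_j$. This gives a sum of terms $\pm1_{q\mid Wn+b}$ with distinct moduli $q$, each coprime to $W$ and satisfying
\[ q\leq\prod_{j\geq1}\big(R^{2^{1-j}}\big)^{2j}=R^8. \]
Hence $\prod_i\lambda(n+h_i)$ is a signed sum of at most $R^{8T}=N^{1/2}$ indicator functions of residue classes. For each of them $\E_n$ and $\E^*$ differ by $O(W/N)$. For $\prod_i\nu(n+h_i)$ they therefore differ by $O(WN^{-1/2}(\log N)^T)$, which is $O(w^{-1/2})$ because $N$ is large.
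\end{proof}

\section{Linear forms on a window}\label{sec:windows}

We turn to Proposition \ref{prop:windows}. For $\ve x\in G^v$, let $\ve h(\ve x)\in\Z^t$ have coordinates $h_i=\overline{\xi_i(\ve x)}$, and let $r(\ve x)$ be the number of values among them. Let
\[ U_{\ve x}=\{\ve y\in G^v:\ \xi_i(\ve y)=\xi_{i'}(\ve y)\text{ whenever }\xi_i(\ve x)=\xi_{i'}(\ve x)\}. \]
This subspace contains $\ve x$. It is determined by a partition of $[t]$, so only $O(1)$ subspaces arise. As the forms are distinct, it is proper exactly when $r(\ve x)<t$.

\begin{lemma}[Coincidences]\label{lem:pivot}
If $U_{\ve x}$ has codimension $\ell$, then $t-r(\ve x)\leq\ell L$.
\end{lemma}

\begin{proof}
Row reduction of the equations of $U_{\ve x}$ gives $\ell$ pivot variables such that the other $v-\ell$ variables take all possible values on $U_{\ve x}$. At most $\ell L$ of the forms involve a pivot variable. Two of the remaining forms cannot agree on all of $U_{\ve x}$, since they are distinct forms in the free variables. By the definition of $U_{\ve x}$, they cannot agree at $\ve x$. Thus $r(\ve x)\geq t-\ell L$.
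\end{proof}

\begin{lemma}[Mean error]\label{lem:mean-error}
For every subspace $U\subset G^v$ we have
\begin{equation}\label{eq:mean-error}
\E_{\ve x\in U}\,\CE(\ve h(\ve x))\ll w^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i<i'$. If $\xi_i=\xi_{i'}$ on $U$, then $h_i=h_{i'}$ and this pair contributes nothing. Otherwise $\xi_i(\ve x)-\xi_{i'}(\ve x)$ is uniform in $G$ when $\ve x$ is uniform in $U$. The integer $h_i-h_{i'}\in(-M,M)$ then takes any given value with probability at most $1/M$, so it is a nonzero multiple of $q$ with probability at most $2/q$. The pair contributes at most $\sum_{q>w}2q^{-3/2}\ll w^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:windows}]
For each $\ve x$ we apply Proposition \ref{prop:majorant}(2) with $\ve h=\ve h(\ve x)$. The points with $r(\ve x)=t$ make up a proportion $1-O(1/M)$ of $G^v$. By Lemma \ref{lem:mean-error} with $U=G^v$, they contribute $1+O(w^{-1/2})$.

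Group the other points according to $U=U_{\ve x}$. If $U$ has codimension $\ell\geq1$, then by Lemmas \ref{lem:pivot} and \ref{lem:mean-error} its group contributes
\[ \ll M^{-\ell}(\log N)^{\ell L}\,\E_{\ve x\in U}\big(1+\CE(\ve h(\ve x))\big)\ll w^{-\ell}. \]
There are $O(1)$ groups, and the proposition follows.
\end{proof}

\section{The relative Szemer\'edi theorem}\label{sec:relative}

It remains to prove Theorem \ref{thm:relative}; primes and windows play no further part. We follow the scheme of \cite{CFZ15,Zhao14}, as presented in \cite{CFZ14}. Lemma \ref{lem:cs} is from \cite{CFZ15}. The dense model argument is that of Gowers \cite{Gow10} and Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV08}, with Zhao's test functions \cite{Zhao14}. The counting lemma uses the densification idea of \cite{CFZ15}. We shorten it by estimating one multilinear average instead of comparing two, as is done for Gowers norms in \cite{TZ15,DK22}.

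We use Szemer\'edi's theorem \cite{Sz75} in the following form \cite[Proposition 2.3]{GT08}.

\begin{theorem}[Szemer\'edi]\label{thm:sz}
For each $\delta>0$ there is $c'(k,\delta)>0$ such that, for all large primes $M$, every $g:G\to[0,1]$ with $\E g\geq\delta$ satisfies $\Lambda(g,\dots,g)\geq c'(k,\delta)$.
\end{theorem}

Let $\nu:G\to[0,\infty)$ be $\eta$-pseudorandom, with $\eta<1$. Expanding the products in Definition \ref{def:pseudo} shows that $(1+\nu)/2$ is also $\eta$-pseudorandom, and this function majorizes $f/2$. After halving $\delta$, we may therefore assume throughout this section that $\nu\geq1/2$. Put $\beta=\eta^{1/2^{k-1}}$.

For $\ve x\in G^k$ let $\psi_j(\ve x)=\sum_i(j-i)x_i$, and let $\mu_j=\nu\circ\psi_j$. The values $\psi_1(\ve x),\dots,\psi_k(\ve x)$ form a uniformly random $k$-AP in $G$, so
\begin{equation}\label{eq:Lambda}
\Lambda(f_1,\dots,f_k)=\E_{\ve x\in G^k}\prod_{j=1}^kf_j(\psi_j(\ve x)).
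\end{equation}
We call a function $F_i:G^k\to\R$, carrying the index $i$, \emph{admissible} if it does not depend on $x_i$ and $|F_i|\leq2\mu_i$. The inequality is automatic when $|F_i|\leq1$.

The \emph{cut norm} of $h:G\to\R$ is
\[ \|h\|_\square=\max\Big|\E_{\ve y\in G^{k-1}}h(y_1+\dots+y_{k-1})\prod_{i=1}^{k-1}u_i(\ve y)\Big|, \]
where $u_i:G^{k-1}\to[-1,1]$ ranges over the functions not depending on $y_i$. For each $j\in[k]$ we also have
\begin{equation}\label{eq:cut}
\|h\|_\square=\max\Big|\E_{\ve x\in G^k}h(\psi_j(\ve x))\prod_{i\neq j}F_i(\ve x)\Big|,
\end{equation}
the maximum being over admissible $F_i$ with $|F_i|\leq1$. Indeed, by fixing $x_j$ we may restrict to functions $F_i$ not depending on $x_j$, and then we take the $(j-i)x_i$ with $i\neq j$ as new variables.

\begin{proposition}[Dense model]\label{prop:model}
Let $\eps>0$, and let $\eta$ be small enough in terms of $k$ and $\eps$. If $0\leq f\leq\nu$, then $\|f-g\|_\square\leq\eps$ for some $g:G\to[0,1]$.
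\end{proposition}

\begin{proposition}[Counting lemma]\label{prop:counting}
Suppose that $|h|\leq2\nu$ and $\|h\|_\square\leq\eps$, where $\beta\leq\eps\leq1$. For any $j\in[k]$ and any admissible functions $F_i$ $(i\neq j)$,
\[ \Big|\E_{\ve x\in G^k}h(\psi_j(\ve x))\prod_{i\neq j}F_i(\ve x)\Big|\ll\eps^{1/2^{k-1}}. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:relative} assuming Propositions \ref{prop:model} and \ref{prop:counting}]
Choose $\eps$ small in terms of $k$ and $\delta$, then choose $\eta$ small in terms of $k$ and $\eps$, and take $g$ from Proposition \ref{prop:model}. We have $\E g\geq\E f-\eps\geq\delta/2$, and each of $f$, $g$ and $|f-g|$ is at most $2\nu$. Replace $f$ by $g$ in \eqref{eq:Lambda} one factor at a time, applying Proposition \ref{prop:counting} with $h=f-g$ at each step. With Theorem \ref{thm:sz} this gives
\[ \Lambda(f,\dots,f)\geq\Lambda(g,\dots,g)-O(\eps^{1/2^{k-1}})\geq\tfrac12c'(k,\delta/2).\qedhere \]
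\end{proof}

\subsection{A Cauchy--Schwarz estimate}

Both propositions rely on the following lemma.

\begin{lemma}\label{lem:cs}
Let $l\in[k]$, let $F_i$ $(i\neq l)$ be admissible, and put $D=\E_{x_l}\prod_{i\neq l}F_i$. Then $|\E(\mu_l-1)D^2|\ll\beta$.
\end{lemma}

\begin{proof}
The argument is the same for each $l$, so take $l=1$. If $F$ carries the index $i$, and hence does not depend on $x_i$, write
\[ F^{[m]}=\prod_{\omega\in\{0,1\}^{[m]\setminus\{i\}}}F\big(x_1^{(\omega_1)},\dots,x_m^{(\omega_m)},x_{m+1},\dots,x_k\big)\qquad(1\leq m\leq k). \]
Averaging over all the variables, put
\[ J_m=\E\,(\mu_1-1)^{[m]}\prod_{1<i\leq m}\mu_i^{[m]}\prod_{i>m}F_i^{[m]}. \]
Then $J_1=\E(\mu_1-1)D^2$. Expanding $(\mu_1-1)^{[k]}$ writes $J_k$ as a signed sum of averages from Definition \ref{def:pseudo}, with equally many of each sign, so $J_k=O(\eta)$.

Let $2\leq m\leq k$. The factor $F_m^{[m-1]}$ in $J_{m-1}$ does not depend on $x_m$, and it is $O(\mu_m^{[m]})$. If $H$ is the product of the other factors, the Cauchy--Schwarz inequality gives
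\[ J_{m-1}^2\ll\E\mu_m^{[m]}\cdot\E\big[\mu_m^{[m]}(\E_{x_m}H)^2\big]=\E\mu_m^{[m]}\cdot J_m\leq2J_m. \]
Therefore $|J_1|^{2^{k-1}}\ll\eta$.
\end{proof}

In particular,
\begin{equation}\label{eq:nu-cut}
\|\nu-1\|_\square\ll\beta.
\end{equation}
To see this, use \eqref{eq:cut} with $j=1$ and with functions $F_i$ not depending on $x_1$. Splitting each $F_i$ into its positive and negative parts, we may assume that $F_i\geq0$. Lemma \ref{lem:cs} then applies to the functions $F_i^{1/2}$, for which $D^2=\prod_{i\neq1}F_i$.

\subsection{Proof of Proposition \ref{prop:model}}

Let $\CF$ be the convex hull of the functions
\[ \phi(a)=\E_{\ve y:\,y_1+\dots+y_{k-1}=a}\prod_{i=1}^{k-1}u_i(\ve y), \]
with $u_i$ as in the definition of the cut norm. Then $\CF$ is a compact set of functions $G\to[-1,1]$, it contains $1$, and $\CF=-\CF$. Writing $\langle h,\phi\rangle=\E h\phi$, we have $\|h\|_\square=\max_{\phi\in\CF}\langle h,\phi\rangle$. Moreover $\CF$ is closed under multiplication, since for two such functions
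\[ \phi(a)\phi'(a)=\E_{\ve z:\,z_1+\dots+z_{k-1}=0}\ \E_{\ve y:\,y_1+\dots+y_{k-1}=a}\prod_{i=1}^{k-1}u_i(\ve y)u'_i(\ve y+\ve z). \]
Write $\phi_+=\max(\phi,0)$. The minimax theorem for a bi-affine function on a product of two compact convex sets gives
\begin{align*}
\min_{0\leq g\leq1}\|f-g\|_\square&=\max_{\phi\in\CF}\min_{0\leq g\leq1}\langle f-g,\phi\rangle\\
&=\max_{\phi\in\CF}\big(\langle f,\phi\rangle-\E\phi_+\big)\leq\max_{\phi\in\CF}\langle\nu-1,\phi_+\rangle.
\end{align*}
By the Weierstrass theorem there is a polynomial $\sum_ma_ms^m$, depending only on $\eps$, within $\eps/6$ of $\max(s,0)$ on $[-1,1]$. Every power of $\phi\in\CF$ lies in $\CF$, and $\E|\nu-1|\leq3$. Hence
\[ \langle\nu-1,\phi_+\rangle\leq\frac\eps2+\|\nu-1\|_\square\sum_m|a_m|. \]
By \eqref{eq:nu-cut}, this is at most $\eps$ when $\eta$ is small enough. \qed

\subsection{Proof of Proposition \ref{prop:counting}}

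Put $F_j=h\circ\psi_j$, which is admissible. We show by induction on $m\leq k-1$ that
\[ \Big|\E\prod_{i=1}^kF_i\Big|\ll\eps^{1/2^m} \]
whenever at most $m$ of the functions $F_i$ with $i\neq j$ fail to be bounded by $1$. The case $m=0$ is \eqref{eq:cut}.

For the inductive step we may suppose that some $F_l$ with $l\neq j$ is not bounded by $1$. Put
\[ D=\E_{x_l}\prod_{i\neq l}F_i,\qquad D_0=\E_{x_l}\prod_{i\neq l}\mu_i, \]
so that $|D|\ll D_0$. The sign of $D$ does not depend on $x_l$ and is bounded by $1$. Putting it in place of $F_l$, we get $\E|D|\ll\eps^{1/2^{m-1}}$ from the induction hypothesis. By pseudorandomness, $\E D_0$ and $\E D_0^2$ are both $1+O(\eta)$, so $\|D_0-1\|_2\ll\eta^{1/2}\leq\eps$. Consequently
\[ \E D^2\ll\E|D|D_0\leq\E|D|+\|D\|_2\|D_0-1\|_2\ll\eps^{1/2^{m-1}}, \]
where we used $\|D\|_2\ll\|D_0\|_2\ll1$. Finally, by the Cauchy--Schwarz inequality and Lemma \ref{lem:cs},
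\[ \Big(\E\prod_{i=1}^kF_i\Big)^2=(\E F_lD)^2\ll\E\mu_l\cdot\E\mu_lD^2\ll\E D^2+\beta\ll\eps^{1/2^{m-1}}. \]
This closes the induction, and the case $m=k-1$ is the proposition. \qed

\end{document}
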